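\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\F{\mathbb F}
\def\CO{{\cal O}}\def\CA{{\cal A}}\def\CF{{\cal F}}\def\CL{{\cal L}}\def\CM{{\cal M}}\def\CR{{\cal R}}
\def\fo{{\mathfrak o}}\def\ep{\varepsilon}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\vol{\operatorname{vol}}
\def\SL{\operatorname{SL}}\def\Mat{\operatorname{Mat}}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Moments of Class Numbers of Totally Complex Quartic Fields and Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The class number formula describes the product of the class number $h(\CO)$ and the regulator $R(\CO)$ of an order $\CO$. For real quadratic orders, arranged by discriminant, the mean value of this product was predicted by Gauss and established by Siegel \cite{Sie}. Sarnak \cite{Sar} found that $h(\CO)$ can be averaged on its own once the orders are arranged by regulator. The sum over $R(\CO)\le x$ is then asymptotic to $L(2x)$, where
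$$
L(x)=\int_1^x\frac{e^t}{t}\,dt.
$$
Raulf \cite{Rau} treated the sum over maximal orders, and Lamzouri \cite{Lam} studied high moments.

Two further signatures have unit rank one. Deitmar \cite{Dei} treated complex cubic orders under conditions at finitely many primes, and Deitmar and Hoffmann \cite{DH} removed these conditions. The totally complex quartic case was taken up by Deitmar and Pavey \cite{DP}, whose theorem we now recall.

Let $C^c$ be the set of totally complex quartic fields without a real quadratic subfield, and let $O^c$ be the set of orders in these fields, both up to isomorphism. For a finite set $S$ of primes, let $O^c(S)\subset O^c$ consist of the orders $\CO$ for which $\CO_p=\CO\otimes\Z_p$ is the maximal order of a field for every $p\in S$. Write $\lambda_S(\CO)$ for the product of the inertia degrees of these local fields. The main theorem of \cite{DP} states that
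\begin{equation}\label{DP}
\sum_{\substack{\CO\in O^c(S)\\ R(\CO)\le x}}\lambda_S(\CO)h(\CO)\sim\frac{e^{4x}}{8x}
\end{equation}
if $|S|$ is even and non-zero. It is deduced from a prime geodesic theorem for the unit group of a division algebra ramified at $S$.

We remove the hypothesis on $S$, allow conditions at all primes simultaneously, and evaluate every moment with a power saving. In particular we can sum over the fields themselves.

A non-maximal order has three class numbers, and they have to be kept apart. We say that an $\CO$-lattice in the field $F$ of $\CO$ is of type $0$ if it is invertible, and of type $1$ if its multiplier ring is exactly $\CO$. Every $\CO$-lattice is of type $2$. Let $h_j(\CO)$ be the number of lattices of type $j$ modulo $F^\times$. Below, $\delta$ is a positive absolute constant and $x\ge1$.

\begin{theorem}\label{thm:orders}
For every finite set $S$ of primes, the empty set included,
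$$
\sum_{\substack{\CO\in O^c(S)\\ R(\CO)\le x}}\lambda_S(\CO)h_1(\CO)=\frac12L(4x)+O\Big(e^{(4-\delta)x}\prod_{p\in S}4p\Big)
$$
with an absolute implied constant. The same holds for $h_0$ and $h_2$, with $\frac12$ replaced by constants satisfying $0<c_0(S)<\frac12<c_2(S)$.
\end{theorem}

Thus (\ref{DP}) holds for $h_1$ and for neither of the other two class numbers. The definition in \cite{DP} is that of $h_2$. The discrepancy comes from Lemma 1.11 there, which asserts that all lattices over $\CO_p$ are isomorphic; this is true only if $\CO_p$ is maximal.

\begin{theorem}\label{thm:fields}
Let $M_p$ be the Haar probability that $\Q_p[\gamma]\cap\Mat_4(\Z_p)$ is a maximal order, for $\gamma\in\SL_4(\Z_p)$. Then $\prod_pM_p>0$ and
$$
\sum_{\substack{F\in C^c\\ R(F)\le x}}h(F)=\frac12\Big(\prod_pM_p\Big)L(4x)+O\big(e^{(4-\delta)x}\big).
$$
The sum has $2e^{2x}+O(e^{(2-\delta)x})$ terms. Over these fields the quantity $\log\big(h(F)R(F)e^{-2R(F)}\big)$ has a limiting distribution as $x\to\infty$.
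\end{theorem}

Both theorems are cases of one formula. For each prime $p$ let $w_p$ be a bounded complex function on the isomorphism classes of orders in \'etale quartic $\Q_p$-algebras. We call $w=(w_p)$ \emph{admissible} if there is a finite set $S$ such that for $p\notin S$ we have $|w_p|\le1$, and $w_p(\fo)=1$ whenever $p^2\nmid\operatorname{disc}\fo$. We put
$$
w(\CO)=\prod_pw_p(\CO_p),\qquad \|w_p\|=\max(1,\sup|w_p|),\qquad N_w=\prod_{p\in S}p\|w_p\|.
$$
For instance, we may prescribe finitely many completions at will and ask for maximality, or for a squarefree discriminant, at all other primes.

A fundamental unit of $\CO\in O^c$ has conjugates $re^{\pm i\theta},r^{-1}e^{\pm i\phi}$ with $r>1$ and $0<\theta,\phi<\pi$, and $R(\CO)=\log r^2$. For a Lipschitz function $\Psi$ on $[0,\pi]^2$, let $\Psi(\CO)$ be the mean of $\Psi(\theta,\phi)$ over the fundamental units of $\CO$.

\begin{theorem}\textnormal{(Main Theorem)}\label{thm:main}
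Let $j\in\{0,1,2\}$, let $z\in\C$ with $\re z\ge0$, and let $w$ be admissible. Then
$$
\sum_{\substack{\CO\in O^c\\ R(\CO)\le x}}w(\CO)\Psi(\CO)h_j(\CO)^z=C_\infty\prod_pC_p\int_1^x\frac{e^{(2z+2)t}}{t^z}\,dt+O\big(N_we^{(2\re z+2-\delta)x}\big).
$$
Here $C_p$ is the $p$-adic integral (\ref{Cp}), the product converges absolutely, and
$$
C_\infty=\Big(\frac2{\pi^2}\Big)^z\int_0^\pi\!\!\int_0^\pi\Psi(\theta,\phi)(\sin\theta\sin\phi)^{z+1}\,d\theta\,d\phi.
$$
The implied constant depends only on $z$ and $\Psi$.
\end{theorem}

The choice $\Psi=4(1-\cos\theta)(1-\cos\phi)$, for which $C_\infty=2$ at $z=1$, extends the second class number theorem of \cite{DP} in the same way.

The proof uses no trace formula. In Section \ref{s:orders} we replace an order by the minimal polynomial $f$ of a fundamental unit. With $B=e^x$ there are about $B^2$ such polynomials, and their discriminants have size $B^4$.

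Section \ref{s:sieve} contains the main step: these discriminants seldom have a large square factor $p^2$. We distinguish two kinds of divisibility by $p^2$, as Bhargava, Shankar and Wang \cite{BSW} do for monic polynomials with free constant term. Counting residue classes deals with $p$ well below $B$, and counting quartic fields deals with $p$ well above $B$. For $p$ near $B$ neither saves a power of $B$. There we describe a root of $f$ modulo $p$ by a reduced lattice basis, in the spirit of Hooley \cite{Hoo}, and arrive at a bilinear exponential sum.

In Section \ref{s:mean} we average the class number formula. The replacement of an Artin $L$-value by a short sum, outside a set controlled by a zero density theorem, follows Duke \cite{Duk} and Daileda \cite{Dai}. The interpretation of orbital integrals as densities of characteristic polynomials is that of \cite{FLN}. For related uses in degrees two and three see \cite{Mau} and \cite{DE}.

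The method has two limitations. Our $\delta$ is very small, so we obtain nothing about the remainder $O(e^{3x}/x)$ proposed in \cite{DP}. Also, we do not treat negative moments.

\section{Orders and Polynomials}\label{s:orders}
\subsection{Orders containing a given element}
We write $\ep$ for an arbitrarily small positive number, on which implied constants may depend, and $\tau$ for the divisor function. Let $V$ be the affine space of polynomials
$$
f=X^4-aX^3+bX^2-cX+1,
$$
with coordinates $(a,b,c)$, and let $D=D_f$ be the discriminant.

Let $f\in V(\Z)$ with $D_f\ne0$. Put $\CA_f=\Z[X]/(f)$ and $E=E_f=\CA_f\otimes\Q$, and let $\xi$ be the class of $X$. Let $k=k(f)$ be the index of $\CA_f$ in the maximal order $\CO_E$. Let $\mu=\mu(f)$ be the index of $\Z+\Z\xi+\Z\xi^2$ in $\CO_E\cap(\Q+\Q\xi+\Q\xi^2)$. We use the same notation over $\Z_p$, where the indices are written $k_p(f)$ and $\mu_p(f)$. Then $k=\prod_pk_p$ and $\mu=\prod_p\mu_p$. Finally put
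$$
\Delta=\det\big(\operatorname{Tr}\xi^{i+l}\big)_{0\le i,l\le2}\in\Z[a,b,c].
$$

\begin{lemma}\label{lem:over}
(a) Over $\Z$ or $\Z_p$ we have $\mu^2\mid k$, $\mu^4\mid D$ and $\mu^2\mid\Delta$.

(b) Over $\Z$ or $\Z_p$, at most $\tau(k)^3\mu$ orders of $E$ contain $\CA_f$.

(c) If $f,\tilde f\in V(\Z_p)$ are congruent modulo $p^{2v+1}$, where $v=v_p(D_f)$, then $\CA_{\tilde f}\cong\CA_f$.
\end{lemma}
\prf
(a) Consider the integral elements which are polynomials in $\xi$ of degree at most $i$. Their coefficients of $\xi^i$ are the multiples of $1/m_i$ for some natural number $m_i$. We have $m_0=1$, $\mu=m_1m_2$ and $k=m_1m_2m_3$. Multiplying elements of degrees one and two shows that $m_1m_2\mid m_3$. Hence $\mu^2\mid k$, and $k^2\mid D$. The last claim holds because the trace form is integral on $\CO_E$.

(b) The group $\CO_E/\CA_f$ has a subgroup $A$ of order $\mu$, generated by two elements, with cyclic quotient. Any subgroup is determined by its intersection $A'$ with $A$, its image in the quotient, and a lift modulo $A'$ of a generator of that image. So there are at most $\tau(k)\sum_{A'}\mu/|A'|$ subgroups. By duality, $A$ has as many subgroups of order $n$ as of index $n$. This is at most the number of subgroups of index $n$ in $\Z^2$, which is at most $n\tau(n)$. Now sum over $n\mid\mu$.

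(c) The element $\beta=f'(\xi)$ divides its norm $D_f$ in $\CA_f$, so it divides $p^v$. Taylor expansion gives $\tilde f(\xi+p\beta Y)=p\beta^2(\alpha+Y+pQ(Y))$ with $\alpha\in\CA_f$ and $Q\in\CA_f[Y]$. By successive approximation $\tilde f$ has a root in $\xi+p\CA_f$. This root generates $\CA_f$ by Nakayama's lemma. The resulting surjection $\CA_{\tilde f}\to\CA_f$ of free modules of rank four is bijective.
\qed

For an order $\fo$ in an \'etale quartic $\Q_p$-algebra $E$, let $\eta_j(\fo)$ be the number of $\fo$-lattices $I$ of type $j$ with $I\CO_E=\CO_E$. Then $1\le\eta_0\le\eta_1\le\eta_2$, and $\eta_2(\fo)=\sum_{\fo'\supset\fo}\eta_1(\fo')$. The next proposition lists the deeper results that we quote.

\begin{proposition}\label{pro:quoted}
(a) For $f\in V(\Z_p)$ with $D_f\ne0$ we have $\eta_2(\CA_f)\le k_p\exp\big(O(\sqrt{v_p(k_p)})\big)$, with an absolute implied constant.

(b) There are $O(Q^{1+\ep})$ quartic fields $F$ with discriminant $|d_F|\le Q$.

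(c) Let $F$ run over the totally complex quartic fields with no quadratic subfield. Then $\zeta_F/\zeta$ is entire. Let $N_F(\alpha,T)$ count its zeros with $\re s\ge\alpha$ and $|\im s|\le T$. There is an absolute constant $A_0>0$ such that, for fixed $\alpha\in(\frac34,1)$ and $Q,T\ge2$,
$$
\sum_{d_F\le Q}N_F(\alpha,T)\ll T^{A_0}Q^{A_0(1-\alpha)}.
$$
\end{proposition}
\prf
The number $\eta_2(\CA_f)$ is the orbital integral estimated in \cite{Yun}, Theorem 1.5. The upper bound given there is at most $k_p$ times four factors, each at most twice the number of partitions of integers up to $v_p(k_p)$. This gives (a). Statement (b) is \cite{Bha}, Theorem 1, for the Galois group $S_4$, and is in \cite{Bai} for the other groups.

In (c) the Galois group is $A_4$ or $S_4$. So $\zeta_F/\zeta$ belongs to an irreducible representation of dimension three and conductor $d_F$, induced from a quadratic character of a cubic field. It is cuspidal automorphic by \cite{JPSS}, \S14. These automorphic representations are distinct for distinct $F$, satisfy the Ramanujan bound and have the same archimedean component. In view of (b), the estimate is a case of \cite{KM}, Theorem 2; see also \cite{TZ}.
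\qed

\subsection{Fundamental units}
From now on $B$ is large. Let $\CF(B)$ be the set of $f\in V(\Z)$ with roots $re^{\pm i\theta},r^{-1}e^{\pm i\phi}$, where $1<r^2\le B$ and $0<\theta,\phi<\pi$. Then
\begin{equation}\label{abc}
\begin{gathered}
a=2r\cos\theta+2r^{-1}\cos\phi,\qquad c=2r\cos\phi+2r^{-1}\cos\theta,\\
b=r^2+r^{-2}+4\cos\theta\cos\phi,\\
\sqrt{D_f}=4r^4\sin\theta\sin\phi\prod_{\pm,\pm}\big|1-r^{-2}e^{i(\pm\theta\pm\phi)}\big|.
\end{gathered}
\end{equation}
In particular $|a|,|c|\le4\sqrt B$, $|b|\le6B$ and $1\le D_f\ll B^4$. The real quadratic factors of $f$ have constant terms $r^{\pm2}$, so $f$ is irreducible and $E_f$ is a totally complex field. By the theorems of Kronecker and Northcott, $\log r\gg1$ for all units of infinite order in such fields. Hence a given field arises from $O(\log B)$ elements of $\CF(B)$, and Proposition \ref{pro:quoted}(b) yields
\begin{equation}\label{bigindex}
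\#\{f\in\CF(B):k(f)\ge Y\}\ll B^{4+\ep}Y^{-2}\qquad(Y\ge1).
\end{equation}

The proper subfields of a field in $C^c$ have finite unit groups. Therefore a fundamental unit of an order $\CO\in O^c$ with $R(\CO)\le\log B$ has its minimal polynomial $f$ in $\CF(B)$, and it identifies $\CO$ with an order containing $\CA_f$.

We call $f\in\CF(B)$ \emph{generic} if $E_f$ has no quadratic subfield and $\xi$ is a fundamental unit of $E_f$. In that case $E_f$ has no automorphism but the identity, and every order containing $\CA_f$ has unit group $\pm\xi^\Z$. Put $\CL(s,f)=\zeta_{E_f}(s)/\zeta(s)$.

\begin{lemma}\label{lem:generic}
(a) All but $O(B^{3/2})$ elements of $\CF(B)$ are generic.

(b) Let $f\in\CF(B)$ and $\CO\supset\CA_f$. Then $h_j(\CO)\ll B^{2+\ep}$. If $f$ is generic, then
$$
h_j(\CO)=\frac{\sqrt{D_f}}{2\pi^2\log r^2}\,\CL(1,f)\prod_p\frac{\eta_j(\CO_p)}{k_p(f)}.
$$
\end{lemma}
\prf
(a) The cubic resolvent $(Y^2-4)(Y-b)+acY-a^2-c^2$ of $f$ has the roots $r^2+r^{-2}$ and $2\cos(\theta\pm\phi)$. If $E_f$ has a quadratic subfield, one of them is an integer $y$, and $|y|\le2$ or $|y-b|\le4$. For given $b,c,y$ there are at most two values of $a$, which makes $O(B^{3/2})$ polynomials. For any other non-generic $f$ we have $\xi=\pm\xi_0^n$, where $2\le n\ll\log B$ and the minimal polynomial of $\xi_0$ is in $\CF(\sqrt B)$. This makes $O(B\log B)$ more.

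(b) Send the class of a lattice $I$ of type $j$ to the class of $I\CO_E$. The fibre over the class of $\mathfrak a$ is the set of such $I$ with $I\CO_E=\mathfrak a$, taken modulo $\CO_E^\times$. By localisation there are $\prod_p\eta_j(\CO_p)$ of these lattices. So $h_j(\CO)\le h(E)\prod_p\eta_j(\CO_p)$, with equality if $\CO^\times=\CO_E^\times$. The bound now follows from $h(E)\ll d_E^{1/2+\ep}$, Proposition \ref{pro:quoted}(a) and $D_f=k^2d_E$. The identity follows from the class number formula for $E$.
\qed

\section{Square Factors of the Discriminant}\label{s:sieve}
\subsection{Congruences}
We call $\rho\in\Z$ a \emph{singular root} of $f$ at $p$ if $p\mid f'(\rho)$ and $p^2\mid f(\rho)$. This depends only on $\rho$ modulo $p$. It implies $p\nmid\rho$, and it implies $p\mid k(f)$ by Dedekind's criterion.

\begin{lemma}\label{lem:cong}
There are a non-zero $P\in\Z[a,c]$ and a natural number $N_0$ with the following properties.

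(a) $P$ lies in the ideal $(D,\Delta)$ of $\Z[a,b,c]$. In particular $\mu\mid P(a,c)$.

(b) For given $a,c\in\Z_p$, the $b\in\Z_p$ with $p^v\mid D$ lie in at most four classes modulo $p^l$, where $3l\ge v-v_p(N_0)$.

(c) Let $p$ be odd. If $p^2\mid D_f$ and $p\nmid P(a,c)$, then $f$ has a singular root at $p$. For given $a,c$, the $b$ for which there is a singular root at $p$ lie in at most four classes modulo $p^2$.
\end{lemma}
\prf
(a) The hypersurface $D=0$ in $V(\C)$ is irreducible, since it is parametrised by $(X-\rho)^2(X^2+yX+\rho^{-2})$. If $f$ has exactly three distinct roots, then $\Delta$ is twice the square of their Vandermonde determinant. So $D$ and $\Delta$ have no common factor, and we let $P$ be their resultant with respect to $b$.

(b) The polynomial $f^*=X^3(f/X^2)'=2X^4-aX^3+cX-2$ does not involve $b$. Let $\rho_1,\dots,\rho_4$ be its roots. Their product is $-1$, so
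$$
D=\operatorname{Res}(f,f^*)=16\prod_if(\rho_i)=16\prod_i(b-b_i),
$$
where $b_i=b-f(\rho_i)/\rho_i^2$ depends only on $a,c$. Over $\C$ the four factors cannot all vanish. Otherwise each root of $f^*$ would be a root of $f$ of larger multiplicity. By the Nullstellensatz, the ideal of $\Z[a,b,c]$ generated by $D$ and its first three derivatives in $b$ contains a natural number $N_1$.

For $a,b,c\in\Z_p$ it follows that $v_p(b-b_i)\le v_p(N_1)$ for some $i$. If $p^v\mid D$, one of the other three factors thus has valuation at least $(v-v_p(16N_1))/3$. We take $N_0=16N_1$.

(c) If $f$ has at most two distinct roots in $\overline\F_p$, the matrix defining $\Delta$ has rank at most two modulo $p$, and so $p\mid P(a,c)$. Under our hypotheses, therefore, $f$ has one double root $\rho\in\F_p$ and two simple roots modulo $p$. By Hensel's lemma $f$ has a monic factor $g\equiv(X-\rho)^2$ over $\Z_p$. Its discriminant $g'(\rho)^2-4g(\rho)$ has the same valuation as $D_f$. Hence $p^2\mid g(\rho)$, and $\rho$ is singular. Finally, a singular root is one of the at most four roots of $f^*$ modulo $p$, and it determines $b$ modulo $p^2$.
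\qed

We give $V(\Z_p)=\Z_p^3$ the Haar measure $df$ of volume one.

\begin{lemma}\label{lem:local}
For $v\ge2$ we have, uniformly in $p$,
$$
\vol\{f:p^v\mid D_f\}\ll\min(p^{-2},p^{-v/3}),\qquad
\int_{v_p(D_f)=v}\mu_p(f)\,df\ll\min(p^{-4/3},p^{-v/12}).
$$
\end{lemma}
\prf
The pairs $(a,c)$ with $p\mid P(a,c)$ have volume $O(1/p)$, and for odd $p$ the congruence $p\mid D$ leaves at most four values of $b$ modulo $p$. So Lemma \ref{lem:cong} gives the first estimate. Since $\mu_p\le p^{v/4}$ on the domain of integration, the bound $p^{-v/12}$ follows. For $l\ge1$, the condition $\mu_p=p^l$ forces $p\mid P(a,c)$ and $p^{4l}\mid D$, so it defines a set of volume $O(p^{-1-4l/3})$. Hence the integral is $\ll p^{-2}+\sum_{l\ge1}p^{-1-l/3}\ll p^{-4/3}$.
\qed

\begin{lemma}\label{lem:mu}
For $1\le Y\le B^{1/10}$ we have
$$
\sum_{f\in\CF(B),\ \mu(f)>Y}\mu(f)\ll B^{2+\ep}Y^{-1/3}.
$$
\end{lemma}
\prf
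Since $k\ge\mu^2$, a dyadic decomposition and (\ref{bigindex}) show that the terms with $\mu>B^{7/10}$ contribute $O(B^{19/10+\ep})$.

Let $\mu\le B^{7/10}$. By Lemma \ref{lem:cong}(b) and the Chinese remainder theorem, for given $a,c,\mu$ there are $O(B^{1+\ep}\mu^{-4/3})$ values of $b$ with $\mu^4\mid D$. If $P(a,c)\ne0$, then $\mu$ is one of its $O(B^\ep)$ divisors, and these terms contribute $O(B^{2+\ep}Y^{-1/3})$. The $O(\sqrt B)$ pairs with $P(a,c)=0$ contribute
$$
\ll B^{3/2+\ep}\sum_{\mu\le B^{7/10}}\mu^{-1/3}\ll B^{2-1/30+\ep}.
$$
\qed

\subsection{Primes of the critical size}
We write $e(y)=e^{2\pi iy}$. In a fraction, a bar denotes the inverse modulo the denominator.

\begin{lemma}\label{lem:exp}
Let $q,t$ be integers with $1\le q\le U$, let $\vartheta\in\R$, and let $I$ be an interval of length at most $U$. Then
$$
\sum_{u\in I,\ (u,q)=1}e\Big(\frac{t\bar u^2}{q}+\vartheta u\Big)\ll U^{1+\ep}q^{-1/3}(t,q)^{1/3}.
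$$
\end{lemma}
\prf
We complete the sum. Since $\sum_{s\bmod q}\min(U,\|\vartheta-s/q\|^{-1})\ll U^{1+\ep}$, it suffices to show that
$$
\sum_{u\in(\Z/q)^\times}e\big((t\bar u^2+su)/q\big)\ll q^{2/3+\ep}(s,t,q)^{1/3}.
$$
Using the Chinese remainder theorem and cancelling $(s,t,q)$, we reduce to proving the bound $3p^{2l/3}$ for $q=p^l$ and $p\nmid(s,t)$. For $l=1$ this follows from Weil's bound $3\sqrt p$. For $l\ge2$ put $l'=\lfloor l/2\rfloor$ and average over the shifts of $u$ by multiples of $p^{l-l'}$. Only the $u$ with $su^3\equiv2t$ modulo $p^{l'}$ survive. They lie in at most three classes modulo $p^{l'}$, so the sum is at most $3p^{l-l'}\le3p^{2l/3}$ in absolute value.
\qed

\begin{proposition}\label{pro:critical}
Let $K=B^{1/600}$. The number of $f\in\CF(B)$ with a singular root at some prime $p\in(B/K,BK]$ is $O(B^2/K)$.
\end{proposition}
\prf
Call a pair $(p,\rho\bmod p)$, with $p$ in this range, \emph{occupied} if $\rho$ is a singular root at $p$ of some element of $\CF(B)$. For each occupied pair we fix one such element $f_0$.

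\emph{Step 1: it suffices to count occupied pairs.} Suppose that $f\ne f_0$ belongs to the same pair. Then $f-f_0=Xg$, where $g=\alpha X^2+\beta X+\gamma$ satisfies $\alpha,\gamma\ll\sqrt B$, $\beta\ll B$, $p\mid g'(\rho)$ and $p^2\mid g(\rho)$. Thus $g\equiv\alpha(X-\rho)^2$ modulo $p$. If $\alpha\gamma=0$, this forces $\alpha=\gamma=0$, then $p^2\mid\beta$, and so $g=0$. Hence $\alpha\gamma\ne0$, and $(p,g)$ determines $\rho$ and $f$. Moreover
$$
\beta^2-4\alpha\gamma=g'(\rho)^2-4\alpha g(\rho)=np^2
$$
with an integer $n\ll K^2$. For given $p$ and $n$, the number $\beta^2$ lies in an interval of length $O(B)$. This leaves $O(\sqrt B)$ choices for $\beta$ and then $O(B^\ep)$ choices for $\alpha,\gamma$. So there are $O(K^3B^{3/2+\ep})$ such $f$ in all.

\emph{Step 2: a lattice basis.} Attach to an occupied pair the lattice
$$
\Lambda=\{(u,v)\in\Z^2:u\equiv\rho v\bmod p\}.
$$
A non-zero vector of $\Lambda$ of length less than $p$ has non-zero coordinates, and together with $p$ it determines $\rho$. So for all but $O(BK\cdot B/K^2)$ pairs, $\Lambda$ has no non-zero vector shorter than $\sqrt B/K$. For the remaining pairs a reduced basis $(u_1,v_1),(u_2,v_2)$ has all coordinates in $[-U,U]$, where $U=2K^2\sqrt B<p$. We order it so that $d=u_1v_2-u_2v_1$ equals $p$. The basis determines the pair. As $d$ is a prime greater than $U$,
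$$
(u_1,u_2)=(v_1,v_2)=(u_1,v_1)=(u_2,v_2)=1.
$$

Since $u_i/v_i\equiv\rho$ modulo $p$, the numbers $n_i=v_i^4f_0(u_i/v_i)/d^2$ are integers. Reducing $n_1d^2$ modulo $u_1$ and modulo $v_1$, we find
$$
n_1u_2^2\equiv v_1^2\pmod{u_1},\qquad n_1v_2^2\equiv u_1^2\pmod{v_1},
$$
and similarly for $n_2$. Hence $n_i/(u_iv_i)\equiv\kappa_i$ modulo $1$, where
$$
\kappa_1=\frac{v_1\bar u_2^2}{u_1}+\frac{u_1\bar v_2^2}{v_1},\qquad
\kappa_2=\frac{v_2\bar u_1^2}{u_2}+\frac{u_2\bar v_1^2}{v_2}.
$$
On the other hand, let $b$ be the middle coefficient of $f_0$. The other four terms of $f_0$ contribute $O(U^3/d^2)$ to $n_i/(u_iv_i)$. Therefore
\begin{equation}\label{kappa}
\kappa_i\equiv\frac{bu_iv_i}{d^2}+O(K^8B^{-1/2})\pmod1\qquad(i=1,2).
\end{equation}

\emph{Step 3: localisation.} Divide $[-6B,6B]$ into $O(K^{21})$ intervals of length at most $BK^{-21}$. Divide $[-U,U]$ into equal intervals of length $H\asymp UK^{-26}$, and so divide $[-U,U]^4$ into cubes $Q$. Let $b$ stay in one interval, and let the quadruple stay in one cube, subject to $d>B/K$. Then $d$ and $u_iv_i$ vary by $O(UH)$, so $bu_iv_i/d^2$ varies by
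$$
\ll\frac{BK^{-21}U^2+BUH}{(B/K)^2}+\frac{BU^3H}{(B/K)^3}\ll K^{-15}.
$$
By (\ref{kappa}), the point $(\kappa_1,\kappa_2)$ is then confined to a square of side $O(K^{-15})$ in $\R^2/\Z^2$.

By means of the Fej\'er kernel we majorise the indicator function of this square by a non-negative trigonometric polynomial, of degree at most $K^{15}$ in each variable and with coefficients $O(K^{-30})$. The number of remaining pairs is thus
\begin{equation}\label{fejer}
\ll K^{-9}\sum_{|l_1|,|l_2|\le K^{15}}\ \sum_Q|\Sigma_Q(l_1,l_2)|,\qquad \Sigma_Q(l_1,l_2)=\sum e(l_1\kappa_1+l_2\kappa_2).
\end{equation}
By positivity we may let the last sum run over all quadruples of non-zero integers in $Q$ with $(u_1,u_2)=(v_1,v_2)=1$. The term $l_1=l_2=0$ contributes $O(K^{-9}U^4)=O(B^2/K)$.

\emph{Step 4: the other frequencies.} By symmetry assume $l_1\ne0$. Fix $u_1,v_2$ and the intervals $I,I'$ containing $u=u_2$ and $v=v_1$, and put $q=|u_1|$. What remains of $\Sigma_Q$ has the form
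$$
T=\sum_{u\in I,\ (u,q)=1}\ \sum_{v\in I'}\alpha_u\beta_v\,e\Big(\frac{l_1v\bar u^2}{u_1}+\vartheta_vu\Big),
$$
where $|\alpha_u|,|\beta_v|\le1$, and $\vartheta_v=l_2\bar v^2/v_2$ whenever $\beta_v\ne0$. Cauchy's inequality in $u$ and Lemma \ref{lem:exp} give
$$
|T|^2\ll H^3+HU^{1+\ep}q^{-1/3}\sum_{v\ne v'}\big(l_1(v-v'),q\big)^{1/3}\ll H^3U^{1+\ep}q^{-1/3}K^5.
$$
We sum over $u_1$, $v_2$ and the $O(K^{52})$ pairs $I,I'$, and obtain
$$
\sum_Q|\Sigma_Q(l_1,l_2)|\ll U^{5/6}\cdot U\cdot K^{52}\cdot H^{3/2}U^{1/2+\ep}K^{5/2}\ll U^{4-1/6+\ep}K^{16}.
$$
Since $U^4\ll B^2K^8$ and $U^{1/6}\ge K^{50}$, the non-zero frequencies contribute $\ll B^{2+\ep}K^{21+8+16-50}=B^{2+\ep}K^{-5}$ to (\ref{fejer}).
\qed

\subsection{The tail estimate}
Let $m(f)$ be the largest integer whose square divides $D_f$.

\begin{proposition}\label{pro:tail}
For $2\le Z\le B^{1/150}$ we have
$$
\sum_{f\in\CF(B),\ m(f)>Z}\mu(f)\ll B^{2+\ep}Z^{-1/16}.
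$$
\end{proposition}
\prf
By Lemma \ref{lem:mu} with $Y=Z^{3/16}$, it is enough to show that the sum has $O(B^{2+\ep}Z^{-1/4})$ terms.

Suppose first that $p^2\mid D_f$ for a prime $p>Z$. There are $O(B^{3/2})$ polynomials with $P(a,c)=0$. If $p\mid P(a,c)\ne0$, then each pair $(a,c)$ allows $O(\log B)$ primes $p$ and $O(B/Z)$ values of $b$ for each, making $O(B^{2+\ep}/Z)$ polynomials.

Otherwise $f$ has a singular root at $p$. By Lemma \ref{lem:cong}(c), the primes $p\le B/K$ account for
$$
\ll\sum_{Z<p\le B/K}B(Bp^{-2}+1)\ll B^2/Z+B^2/K
$$
polynomials. The primes in $(B/K,BK]$ account for $O(B^2/K)$ by Proposition \ref{pro:critical}. The larger primes account for $O(B^{2+\ep}/K^2)$ by (\ref{bigindex}). All this is acceptable, since $K\ge Z^{1/4}$.

For the other terms, $m(f)$ has no prime factor above $Z$, so it has a divisor $n\in(Z,Z^2]$. Let $\varrho(n)$ be the density in $V(\Z)$ of the condition $n^2\mid D_f$. As $n^2\le\sqrt B$, the number of these terms is $\ll B^2\sum_{n>Z}\varrho(n)$. The function $\varrho$ is multiplicative, and Lemma \ref{lem:local} gives
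$$
\sum_n\varrho(n)n^{1/4}=\prod_p\big(1+O(p^{-5/4})\big)<\infty.
$$
Hence $\sum_{n>Z}\varrho(n)\ll Z^{-1/4}$.
\qed

\section{Averaging the Class Number Formula}\label{s:mean}
We fix $j,z,w,\Psi$ as in the Main Theorem, together with the set $S$ belonging to $w$. Implied constants, and constants denoted by $C$, may depend on $z$ and $\Psi$ but not on $w$.

\subsection{Local factors}
Let $f\in V(\Z_p)$ with $v=v_p(D_f)<\infty$. Let $\CL_p(s,f)$ be the local zeta function of $E_f$ multiplied by $1-p^{-s}$. It is a product of at most three factors $(1-\alpha p^{-s})^{-1}$ with $|\alpha|=1$. We define
\begin{equation}\label{Cp}
\omega_p(f)=\CL_p(1,f)^z\sum_{\fo\supset\CA_f}w_p(\fo)\Big(\frac{\eta_j(\fo)}{k_p(f)}\Big)^z,\qquad C_p=\int_{V(\Z_p)}\omega_p(f)\,df.
\end{equation}
Lemma \ref{lem:over}(b) and Proposition \ref{pro:quoted}(a) give
\begin{equation}\label{omega}
1+|\omega_p(f)|\le\|w_p\|e^{C\sqrt{v+1}}\mu_p(f).
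\end{equation}
Call $p$ \emph{good} for $f$ if $p\notin S$ and $v\le1$, and \emph{bad} otherwise. Define $g(p^l,f)$ by
$$
\sum_{l\ge0}g(p^l,f)p^{-ls}=\begin{cases}\CL_p(1+s,f)^z&\text{if $p$ is good},\\ 1+(\omega_p(f)-1)p^{-(v+1)s}&\text{if $p$ is bad}.\end{cases}
$$
In both cases the value at $s=0$ is $\omega_p(f)$. If $D_f=0$, we let the series be $1$. For $f\in V(\Z)$ we extend $g(n,f)$ multiplicatively in $n$.

For $f\in\CF(B)$, the product of $p^{v+1}$ over the bad primes is at most $m(f)^4\prod_{p\in S}p^2$. So (\ref{omega}) shows that, for any fixed $C$ and $0\le\sigma\le\frac1{100}$,
\begin{equation}\label{bad}
\prod_{p\text{ bad}}C\big(1+|\omega_p(f)-1|\,p^{(v+1)\sigma}\big)\ll N_w\,\mu(f)\,m(f)^{4\sigma+\ep}.
\end{equation}

\begin{lemma}\label{lem:g}
(a) The function $g(n,\cdot)$ on $V(\Z)$ has period $n^3$ and is $O(N_wn)$.

(b) For $f\in\CF(B)$ we have $\sum_{n\le B}|g(n,f)|\ll N_wB^\ep\mu(f)$.

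(c) The mean value $\bar g(n)$ of $g(n,\cdot)$ satisfies
$$
\sum_n|\bar g(n)|n^{1/100}\ll N_w,\qquad\sum_n\bar g(n)=\prod_pC_p.
$$
The product converges absolutely and is continuous in $z$.
\end{lemma}
\prf
(a) Let $l\ge1$. If $v>l$, then $g(p^l,f)=0$. If $v\le l$, then $f$ modulo $p^{2l+1}$ determines $\CA_f$ by Lemma \ref{lem:over}(c), and hence determines $g(p^l,f)$. This proves the periodicity. For good $p$ we have $|g(p^l,f)|\le(l+1)^Cp^{-l}$. For bad $p$ we have $|g(p^l,f)|\le\|w_p\|e^{C\sqrt l}p^{l/4}$ by (\ref{omega}). The bound follows.

(b) The good primes up to $B$ contribute a factor $\ll(\log B)^C$. For the bad ones use (\ref{bad}) with $\sigma=0$.

(c) The function $\bar g$ is multiplicative. Let $p\notin S$. Outside a set of volume $O(p^{-2})$, on which it vanishes, $g(p,f)$ equals $z(\nu-1)/p$, where $\nu$ is the number of roots of $f$ in $\F_p$. The mean of $\nu$ is $1-1/p$, so $\bar g(p)\ll p^{-2}$. With (\ref{omega}) and Lemma \ref{lem:local} we get
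$$
\sum_{l\ge1}|\bar g(p^l)|p^{l/100}\ll p^{-3/2}+\sum_{v\ge2}e^{C\sqrt{v+1}}p^{(v+1)/100}\min(p^{-4/3},p^{-v/12})\ll p^{-11/10}.
$$
For $p\in S$ the values $v=0,1$ are bad as well, and the sum is $O(\|w_p\|p^{1/50})$. This proves the estimate. The same bounds justify termwise integration, which gives $\sum_l\bar g(p^l)=C_p$. They are locally uniform in $z$, whence the continuity.
\qed

\subsection{The archimedean factor}
For a real polynomial of the form (\ref{abc}) with $r>1$, put
$$
G(f)=\Psi(\theta,\phi)\Big(\frac{\sqrt{D_f}}{2\pi^2\log r^2}\Big)^z.
$$
We also write $J(B)=\int_1^{\log B}e^{(2z+2)t}t^{-z}\,dt$.

\begin{lemma}\label{lem:arch}
Let $g$ be a function on $V(\Z)$ with period $q$, mean value $\bar g$ and $|g|\le1$. Then
$$
\sum_{f\in\CF(B)}g(f)G(f)=4\bar g\,C_\infty J(B)+O\big(qB^{2\re z+15/8}\big).
$$
\end{lemma}
\prf
Let $\CR\subset V(\R)$ be given by (\ref{abc}) with $e\le r^2\le B$ and $0<\theta,\phi<\pi$. On $\CR\cup\CF(B)$ we have $G\ll B^{2\re z}$, so we may assume $q\le B^{1/8}$. Let $\CR'$ be the region
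$$
\sqrt B\le b\le B-4,\qquad|a|,|c|\le2\sqrt b\,(1-B^{-1/8}).
$$
For $f\in\CR'$ and real $X$ with $|X|\ge1$ we have $f(X)/X^2\ge b-a^2/4-|c|>0$. The case $|X|\le1$ is symmetric. So $f$ has no real root, and (\ref{abc}) shows that $\CR'\subset\CR$. Since $b=r^2+O(1)$ and $|a|,|c|\le2r+2$, the part of $\CR\cup\CF(B)$ outside $\CR'$ has volume and number of lattice points $O(B^{15/8})$.

On $\CR'$ we have $\cos\theta=a/(2\sqrt b)+O(1/b)$, and hence $\sin^2\theta\gg B^{-1/8}$. Between two points of $\CR'$ at distance $O(q)$, the quantity $\cos\theta$ changes by $O(qB^{-1/4})$. So $\theta$ and $\log\sin\theta$ change by $O(qB^{-1/8})$, and the same is true of $\phi$, $\log\sin\phi$ and $\log r$. Thus $G$ changes by $O(qB^{2\re z-1/8})$.

Now tile $V(\R)$ with cubes of side $q$. Those meeting the boundary of $\CR'$ have total volume $O(qB^{3/2})$. It follows that our sum equals $\bar g\int_\CR G$ up to the stated error. With $t=\log r^2$, the formulae (\ref{abc}) give
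$$
da\,db\,dc=4e^{2t}\sin\theta\sin\phi\,\big(1+O(e^{-t})\big)\,dt\,d\theta\,d\phi.
$$
Therefore $\int_\CR G=4C_\infty J(B)+O(B^{2\re z+1})$.
\qed

\subsection{Proof of the Main Theorem}
We may assume that $x$ is large. Put
$$
B=e^x,\qquad\sigma=\min\Big(\frac1{100},\frac1{8A_0}\Big),\qquad N=B^{1/100},\qquad Z=N^{\sigma/2}.
$$
Call $f\in\CF(B)$ \emph{typical} if it is generic, if $m(f)\le Z$, and if $\CL(s,f)$ has no zero with $\re s\ge1-2\sigma$ and $|\im s|\le2\log^2B$. By Proposition \ref{pro:quoted}(c), the last condition fails for $O(B^{1+\ep})$ generic $f$. If $m(f)\le Z$, then $\mu(f)\le\sqrt Z$. So Lemma \ref{lem:generic}(a) and Proposition \ref{pro:tail} give
\begin{equation}\label{atypical}
\sum_{f\text{ not typical}}\mu(f)\ll B^{2+\ep}Z^{-1/16}.
\end{equation}

Let $\Pi(x)$ be the sum in the theorem. Each order in it arises from at least one pair $(f,\CO)$ with $f\in\CF(B)$ and $\CO\supset\CA_f$. Every pair with generic $f$ occurs. Its order arises from exactly four pairs, all with generic polynomials, which correspond to the units $\pm\xi^{\pm1}$. By Lemmas \ref{lem:over}(b) and \ref{lem:generic}(b), any single $f$ contributes $O(N_wB^{2\re z+\ep}\mu(f))$.

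The orders containing $\CA_f$ correspond to the families of their completions. So Lemma \ref{lem:generic}(b) and (\ref{atypical}) yield
\begin{equation}\label{first}
\Pi(x)=\frac14\sum_{f\text{ typical}}G(f)\,\Omega(0,f)+O\big(N_wB^{2\re z+2+\ep}Z^{-1/16}\big),
\end{equation}
where
$$
\Omega(s,f)=\CL(1+s,f)^z\prod_{p\text{ bad}}\frac{1+(\omega_p(f)-1)p^{-(v+1)s}}{\CL_p(1+s,f)^z}.
$$
For $\re s>0$ we have $\Omega(s,f)=\sum_ng(n,f)n^{-s}$.

Let $f$ be typical and $|y|\le\log^2B$. On the disc of radius $1+2\sigma$ about $2+iy$ the function $\log\CL(s,f)$ is holomorphic, and its real part is at most $O(\log B)$ by the convexity bound. By the Borel--Carath\'eodory theorem it is $O(\log B)$ on the concentric disc of radius $1+\frac32\sigma$. It is bounded on the disc of radius $\frac12$. By Hadamard's three circles theorem it is therefore $o(\log B)$ on the disc of radius $1+\sigma$. Together with (\ref{bad}) this gives
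$$
\Omega(s,f)\ll N_wB^\ep Z\qquad(\re s\ge-\sigma,\ |\im s|\le\log^2B).
$$
Now consider
$$
\Omega_N(f)=\sum_ng(n,f)e^{-n/N}=\frac1{2\pi i}\int_{\re s=1}\Omega(s,f)\Gamma(s)N^s\,ds.
$$
We move the part with $|\im s|\le\log^2B$ to $\re s=-\sigma$. The other parts of the new contour are negligible by the decay of $\Gamma$. As $N^\sigma=Z^2$, we obtain
$$
\Omega_N(f)=\Omega(0,f)+O(N_wB^\ep Z^{-1}).
$$

For every $f\in\CF(B)$, Lemma \ref{lem:g}(a) and (b) give $\Omega_N(f)\ll N_wB^\ep\mu(f)$. So in (\ref{first}) we may replace $\Omega(0,f)$ by $\Omega_N(f)$ and then, by (\ref{atypical}), extend the sum to all of $\CF(B)$. Lemma \ref{lem:arch} with $q=n^3$ gives
$$
\frac14\sum_{f\in\CF(B)}G(f)\Omega_N(f)=C_\infty J(B)\sum_n\bar g(n)e^{-n/N}+O\big(N_wN^5B^{2\re z+15/8}\big).
$$
Since $1-e^{-n/N}\le(n/N)^{1/100}$, the sum over $n$ is $\prod_pC_p+O(N_wN^{-1/100})$ by Lemma \ref{lem:g}(c). The theorem follows with $\delta=\sigma/4000$.
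\qed

\subsection{Class numbers of orders and of fields}
It remains to evaluate the constants in the first two theorems.

\begin{proposition}\label{pro:constants}
Let $z=1$ and $j=1$.

(a) $C_p$ is the mean of $w_p\big(\Q_p[\gamma]\cap\Mat_4(\Z_p)\big)$ over $\gamma\in\SL_4(\Z_p)$.

(b) Let $w_p(\fo)$ be the inertia degree of $E$ if $\fo$ is the maximal order of a field $E$, and zero otherwise. Then $C_p=1$.
\end{proposition}
\prf
In case (a) let $M=\Mat_4(\Q_p)$, $\CM=\Mat_4(\Z_p)$ and $\Phi(\gamma)=w_p(\Q_p[\gamma]\cap\CM)$ for $\gamma\in\CM^\times$. In case (b) let $M$ be a central division algebra of degree four over $\Q_p$, let $\CM$ be its maximal order, and let $\Phi=1$ on $\CM^\times$. Extend $\Phi$ by zero.

Normalise the additive Haar measures on $M$ and on its \'etale quartic subalgebras $E$ by $\vol\CM^\times=1-1/p$ and $\vol\CO_E=1$. Give $M^\times$ and $E^\times$ the Haar measures which agree with these on $\CM^\times$ and $\CO_E^\times$. We define $\omega_p(f)$ by (\ref{Cp}) for all separable monic quartic $f$ over $\Z_p$ with unit constant term.

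Weyl's integration formula reads
$$
\int_M\varphi(\gamma)\,d\gamma=\sum_E\frac1{|\operatorname{Aut}E|}\int_E|D_f|_p\int_{M^\times/E^\times}\varphi(yty^{-1})\,dy\,dt,
$$
where $E$ runs over conjugacy classes and $f$ is the characteristic polynomial of $t$. On the regular elements the map $t\mapsto f$ is $|\operatorname{Aut}E|$ to one, with Jacobian $|d_ED_f|_p^{1/2}$. Write $E^\times=\CO_E^\times\times\Lambda$, where $\Lambda$ is generated by uniformisers. Then the image of $\Phi(\gamma)\,d\gamma$ under the characteristic polynomial map has density
$$
\frac1{k_p(f)}\cdot\frac{\vol\CM^\times}{\vol\CO_E^\times}\sum_{y\in\CM^\times\backslash M^\times/\Lambda}\Phi(yty^{-1}).
$$
The quotient of volumes is $\CL_p(1,f)$. In case (a) the double cosets correspond to the lattices $I\subset E$ with $I\CO_E=\CO_E$. Sorting these by multiplier ring, we see that the sum is $\sum_{\fo\supset\CA_f}w_p(\fo)\eta_1(\fo)$. In case (b), $E$ runs over the quartic fields, and the number of double cosets is the inertia degree. In both cases the density is $\omega_p(f)$.

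Let $W$ be the group of fourth powers in $\Z_p^\times$, and integrate over the $f$ with constant term in $W$. The substitutions $f\mapsto u^4f(X/u)$ with $u\in\Z_p^\times$ preserve $\omega_p$, so the result is $C_p\vol W$. The corresponding $\gamma$ form the group $\Z_p^\times\CM^1$, where $\CM^1$ is the kernel of the reduced norm $\CM^\times\to\Z_p^\times$. This map is onto, so the group has volume $\vol W$. As $\Phi$ is invariant under $\Z_p^\times$, we conclude that $C_p$ is the mean of $\Phi$ over $\CM^1$.
\qed

\noindent{\bf Proof of Theorem \ref{thm:orders}: }
Take $z=1$ and $\Psi=1$, so that $C_\infty=\frac12$ and $J(e^x)=L(4x)+O(1)$. Take $w_p$ as in Proposition \ref{pro:constants}(b) for $p\in S$, and $w_p=1$ otherwise. Then $N_w=\prod_{p\in S}4p$. For $j=1$ every $C_p$ equals one.

The factors at $p\in S$ do not depend on $j$. For $p\notin S$ they are positive and non-decreasing in $j$. To see that they increase strictly, let $E=\Q_p^4$ and $\fo=\Z_p+p\CO_E$. This order contains $\CA_f$ for all $f$ in the non-empty open set of polynomials with four distinct roots in $1+p\Z_p$. It is not maximal, so $\eta_2(\fo)>\eta_1(\fo)$.

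The lattice $I=\{y\in\Z_p^4:\sum y_i\in p\Z_p\}$ satisfies $I\CO_E=\CO_E$. It is $p$ times the trace dual of $\fo$, so it is of type $1$. It has index $p$ in $\CO_E$, whereas the lattices counted by $\eta_0(\fo)$ have index $p^3$. Hence $\eta_1(\fo)>\eta_0(\fo)$.
\qed

\noindent{\bf Proof of Theorem \ref{thm:fields}: }
Take $\Psi=1$, and let every $w_p$ be the indicator function of the maximal orders. For $z=1$, Proposition \ref{pro:constants}(a) gives $C_p=M_p$. These numbers are positive because $\omega_p>0$, and so is their absolutely convergent product. For $z=0$ we have $\omega_p=1$ and $C_\infty=4$, which gives the number of fields.

Finally let $z=iy$ with $y$ real. By partial summation, the mean of $(h(F)R(F)e^{-2R(F)})^{iy}$ over $R(F)\le x$ tends to $\frac14C_\infty\prod_pC_p$. This limit is continuous in $y$ by Lemma \ref{lem:g}(c), and L\'evy's continuity theorem gives the limiting distribution.
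\qed

Negative moments are sensitive to the rare polynomials with very large index. The local densities suggest that $O(B^{2+\ep}/Y)$ elements of $\CF(B)$ have $k(f)\ge Y$. This is far more than Section \ref{s:sieve} proves, and it leads us to expect the following.

\begin{conjecture}
For every real $z$ with $-1<z<0$ there is a constant $c(z)>0$ such that, as $x\to\infty$,
$$
\sum_{\substack{F\in C^c\\ R(F)\le x}}h(F)^z\sim c(z)\,\frac{e^{(2z+2)x}}{x^z}.
$$
\end{conjecture}

\end{document}
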